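\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[numbers,compress]{natbib}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newcommand{\PW}{\ensuremath{\mathrm{W}}}
\newcommand{\rT}{{\mathrm{T}}}
\newcommand{\rL}{{\mathrm{L}}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{\textbf{Polarised vector-boson scattering with two neutrinos:\\
what can be measured without a production model}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Polarised cross sections in same-sign WW scattering are extracted with
simulated templates, since two neutrinos escape detection. We determine which
spin observables can be obtained without any assumption on the production, for
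on-shell bosons and leading-order decays. We start by proving that an
observable is fixed by the visible momenta if and only if sixteen explicit
two-forms are closed. We then show that the doubly longitudinal cross section
fails this test for every choice of polarisation axes. Within the kinematic
range of the LHC, there are two spin-density matrices with identical visible
distributions whose doubly longitudinal fractions differ by more than $0.3$.
The cross section for at least one longitudinal boson also fails in the
laboratory, diboson and partonic frames. It becomes measurable, together with
the fully differential doubly transverse cross sections, when polarisations are
defined by a reference vector transverse to the beam. We conclude by giving
explicit event weights for these quantities, and a formula which is free of
polarisation interference inside lepton cuts.
\end{abstract}

\tableofcontents

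\section{Introduction}
\label{sec:intro}

In the Standard Model (SM), the longitudinal states of the weak bosons arise
from electroweak symmetry breaking, and the Higgs boson keeps their scattering
amplitudes from growing with energy. Isolating these states is therefore a main
goal of the study of vector-boson scattering (VBS) at the Large Hadron Collider
(LHC).

The review of Covarelli, Pellen and Zaro~\cite{Covarelli} sets out the standard
framework, following Ref.~\cite{Ballestrero17}. Polarisation fractions are the
coefficients of a decay distribution in the boson rest frame. Their
interference cancels upon integration over the decay azimuth, but need not do
so after lepton cuts. They also depend on a reference frame, and the studies
reviewed there did not single out a preferred one~\cite{Ballestrero20}.

In the cleanest channel, $\PW^\pm\PW^\pm\mathrm{jj}\to
\ell^\pm\nu\ell'^\pm\nu\,\mathrm{jj}$, the rest frames are not known. The
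measurements of CMS~\cite{CMS} and ATLAS~\cite{ATLAS} thus fit the
normalisations of simulated SM templates. In this way ATLAS has found
$3.3\sigma$ evidence for at least one longitudinal boson, and has set a limit
on the doubly longitudinal component, whose expected fraction is about $10\%$.
The polarised predictions are now known at next-to-leading order~\cite{Denner},
and the decay angles can be estimated by networks trained on
simulation~\cite{Searcy,Grossi,Eboli}. These methods leave open whether a model
of the production is needed in principle.

The closest earlier work on this question is Ref.~\cite{Ai}. It identifies the
information lost to neutrinos with the null space of the map from the
production density matrix to the visible distribution, and we adopt this point
of view. The null space is found there for
$\mathrm{e}^+\mathrm{e}^-\to\tau^+\tau^-$ with pion decays, where each event
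has two kinematic solutions, and it is one-dimensional. Fully leptonic WW
production is named as a further application. In that case each event has a
two-parameter family of solutions. A recent method for tomography inside
cuts~\cite{Grabarczyk} takes the parent momenta as input, and hence does not
address this situation either.

In the present work we solve the problem for W pairs at a hadron collider.
Result~1 is a necessary and sufficient criterion, valid for all observables
linear in the $9\times9$ density matrix. Results~2 and~3 show that no choice of
frame makes the doubly longitudinal fraction measurable, and that the ambiguity
can be large. Results~4 and~5 show that one definition of polarisation does
have a decisive advantage for the transverse states, and provide the formulae
to exploit it.

Several of our tools have known antecedents. Lepton weights which do not depend
on the velocity of an unpolarised parent were introduced in
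Ref.~\cite{Kawabata}, and singular points of the lepton spectrum of a spin-one
parent were studied in Ref.~\cite{Bianchini}. A two-body spectrum is a
horospherical transform~\cite{Gelfand}, and the invisibility of total
derivatives is familiar from tensor tomography~\cite{Sharafutdinov}. The
repeated use of the Poincar\'e lemma in Sec.~\ref{sec:suff} is modelled on the
construction of the elasticity complex~\cite{Eastwood}.

The article is organised as follows. Section~\ref{sec:general} defines
measurable observables and derives the criterion. Section~\ref{sec:states}
applies it to the longitudinal and the transverse final states.
Section~\ref{sec:prospects} discusses the limits of the results, and
Sec.~\ref{sec:conclusion} concludes.

\section{General aspects of polarisation with two neutrinos}
\label{sec:general}

In this section we first fix the approximations and the notation. We then
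construct changes of the production which leave no visible trace, and show that
they are the only obstruction to a measurement.

\subsection{Definition of measurable observables}
\label{sec:def}

We consider two on-shell W bosons of mass $M$ and arbitrary charges, which
decay at leading order into massless leptons. Their momenta are $Mu_1$ and
$Mu_2$, with $u_i$ on the unit mass shell $\HH$. The metric is $(+,-,-,-)$. The
momenta of the jets and of all other recoiling particles are regarded as
measured and are kept fixed. They determine the transverse momentum $M\mathbf
q$ of the pair, so that the bosons lie on
\begin{equation}
 S=\{(u_1,u_2)\in\HH\times\HH:\ \mathbf u_{1\rT}+\mathbf u_{2\rT}=\mathbf q\}.
\end{equation}
The two rapidities $y_1,y_2$ and $\mathbf u_{1\rT}$ are global coordinates on
$S\simeq\mathbb R^4$. We denote a volume form on $S$ by $d\mu$.

The production is described by a \emph{state} $\rho$: a smooth, compactly
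supported function on $S$ whose values are positive semidefinite matrices in
the spin space of the pair. Nothing else is assumed about it.

The charged leptons have momenta $Mk_i/2$, where $k_i=u_i+n_i$ and $n_i$ is the
unit decay direction in the rest frame. Let $\mathbf J$ be the spin operator
for a $\PW^+$ and minus the spin operator for a $\PW^-$. Let $|n\rangle$ be the
state in which its component along $n$ equals $1$. The $V-A$ decay distribution
is then (see \emph{e.g.}\ Ref.~\cite{Ashby})
\begin{equation}
 \PP_\rho=9\,\langle n_1n_2|\rho|n_1n_2\rangle .
\end{equation}
The missing transverse momentum follows from $\mathbf q$, $k_1$ and $k_2$. The
\emph{visible distribution} is therefore the collection of the averages
\begin{equation}
 \sigma_\rho[w]=\int_S d\mu\int\frac{d^2n_1}{4\pi}\frac{d^2n_2}{4\pi}\,
 \PP_\rho\;w(k_1,k_2)
 \label{eq:visible}
\end{equation}
for all continuous event weights $w$.

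An \emph{observable} is a Hermitian matrix function $O$ on $S$, and its value
is $\langle O\rangle_\rho=\int d\mu\,\Tr(\rho O)$. We call it
\emph{measurable} if any two states with the same visible distribution give it
the same value. The leptons are treated as distinguishable. For identical ones,
states, observables and weights are to be symmetrised.

\paragraph{Polarisation axes}
An axis is a vector $e$ with $e\cdot u=0$ and $e^2=-1$. It defines the
projectors $\Pi_\pm=|\pm e\rangle\langle\pm e|$, $\Pi_\rT=\Pi_++\Pi_-$ and
$\Pi_\rL=\one-\Pi_\rT$. We write
\begin{equation}
 \sigma_{\rL\rL}=\langle\Pi_\rL\otimes\Pi_\rL\rangle,\qquad
 \sigma_{\rT\rT}=\langle\Pi_\rT\otimes\Pi_\rT\rangle,\qquad
 \sigma_{\rL X}=\sigma-\sigma_{\rT\rT},\qquad
 f_{\rL\rL}=\sigma_{\rL\rL}/\sigma ,
\end{equation}
where $\sigma=\sigma_\rho[1]$ is the total cross section. Axes are usually
obtained from a reference vector $v$,
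\begin{equation}
 e(v)=\frac{(v\cdot u)\,u-v}{\sqrt\Delta},\qquad \Delta=(v\cdot u)^2-v^2 .
 \label{eq:axis}
\end{equation}
The laboratory, diboson and partonic frames correspond to $v=(1,\mathbf 0)$,
$v=u_1+u_2$ and $v=u_1+u_2+j$, with $Mj$ the total recoil momentum. We call
them the \emph{standard frames}. More generally, we allow $e_1$ and $e_2$ to be
arbitrary smooth functions on $S$.

\paragraph{Covariant form}
The matrix elements of $|n\rangle\langle n|$ span the nine-dimensional space of
polynomials of degree at most two on the sphere. So do the components of
$k^\alpha k^\mu$. The rule
\begin{equation}
 3\,|n\rangle\langle n|\ \longmapsto\ k^\alpha k^\mu
 \label{eq:dict}
\end{equation}
thus extends to a linear isomorphism from Hermitian operators to symmetric
traceless Lorentz tensors. An observable of the pair becomes a tensor
$O^{\alpha\mu\beta\nu}$, symmetric and traceless in each index pair. By
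linearity,
\begin{equation}
 \PP_\rho=P_{\alpha\mu\beta\nu}k_1^\alpha k_1^\mu k_2^\beta k_2^\nu
 \quad\Longrightarrow\quad
 \Tr(\rho O)=P_{\alpha\mu\beta\nu}O^{\alpha\mu\beta\nu}.
 \label{eq:pairing}
\end{equation}
To each observable we associate sixteen two-forms on $S$,
\begin{equation}
 \Omega^{\alpha\beta}=O^{\alpha\mu\beta\nu}\,du_{1\mu}\wedge du_{2\nu}.
 \label{eq:Omega}
\end{equation}

For one boson, Eq.~\eqref{eq:dict} maps $\Pi_\pm$ to
$\frac13(u\pm e)^\alpha(u\pm e)^\mu$. Its angular average maps $\one$ to
$\frac13(4u^\alpha u^\mu-g^{\alpha\mu})$. With $u\cdot du=0$ and
$\vartheta\equiv-e\cdot du$ one obtains
\begin{equation}
 -3\,O^{\alpha\mu}du_\mu=
 \begin{cases}
  du^\alpha & O=\one,\\
  \pm(u\pm e)^\alpha\,\vartheta & O=\Pi_\pm,\\
  2e^\alpha\vartheta & O=\Pi_\rT,\\
  \theta^\alpha\equiv du^\alpha-2e^\alpha\vartheta & O=\Pi_\rL .
 \end{cases}
 \label{eq:oneforms}
\end{equation}

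\subsection{Invisible changes of the production}
\label{sec:invisible}

Take any smooth, compactly supported one-forms $\omega_{\alpha\beta}$ on $S$,
and set $\omega=k_1^\alpha k_2^\beta\omega_{\alpha\beta}$. We define a Hermitian
matrix function $\delta\rho$ by
\begin{equation}
 \PP_{\delta\rho}\,d\mu=d\omega\wedge(k_1\cdot du_1)\wedge(k_2\cdot du_2),
 \label{eq:null}
\end{equation}
where $d$ acts at fixed $k_1$ and $k_2$. This is possible because the
right-hand side is quadratic in each $k_i$.

Such a change is invisible. To see this, let $f_i=k_i\cdot u_i-1$, so that
$d^2n_i=\delta(f_i)\,d^3k_i/k_i^0$ and $k_i\cdot du_i=df_i$. Replace $\delta$ by
a smooth approximation $\delta_\epsilon$ of compact support, and perform the
integral over $S$ in Eq.~\eqref{eq:visible} first. Its integrand is
\begin{equation}
 d\big[\delta_\epsilon(f_1)\,\delta_\epsilon(f_2)\;
 \omega\wedge df_1\wedge df_2\big],
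\end{equation}
which integrates to zero. Letting $\epsilon\to0$ gives
$\sigma_{\delta\rho}[w]=0$ for all $w$. On the other hand,
Eq.~\eqref{eq:pairing} and an integration by parts give
\begin{equation}
 \langle O\rangle_{\delta\rho}
 =\int_S d\omega_{\alpha\beta}\wedge\Omega^{\alpha\beta}
 =\int_S \omega_{\alpha\beta}\wedge d\Omega^{\alpha\beta}.
 \label{eq:shift}
\end{equation}

\subsection{The measurability criterion}

\paragraph{Result 1}
{\itshape For a smooth observable $O$ on $S$, the following are equivalent:
\begin{itemize}
\item[(a)] $O$ is measurable;
\item[(b)] $d\Omega^{\alpha\beta}=0$ for all $\alpha,\beta$;
\item[(c)] for each compact region of $S$ there is a smooth weight $w$ such
that $\sigma_\rho[w]=\langle O\rangle_\rho$ for all states supported in that
region.
\end{itemize}
Moreover, suppose only that $O$ is smooth near a point at which $d\Omega\ne0$.
Then every state which is positive definite at that point shares its visible
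distribution with a state having a different value of $\langle O\rangle$.}

\medskip
The weight in (c) is bounded on the events that can occur. It is hence an
unbiased estimator with finite variance.

\subsubsection{Necessity}

Clearly (c) implies (a). If $d\Omega\ne0$ at a point, Eq.~\eqref{eq:shift} can
be made non-zero with forms $\omega_{\alpha\beta}$ supported arbitrarily close
to it. If $\rho$ is positive definite there, $\rho+t\,\delta\rho$ is a state
for small $t$. This proves the last statement, and with it that (a) implies
(b).

\subsubsection{Sufficiency}
\label{sec:suff}

To derive (c) from (b), we shall write $O$ as
$\partial_1\partial_1\partial_2\partial_2\Psi$, where $\Psi$ solves the wave
equation in each boson momentum. The plane waves in $\Psi$ then provide the
weight.

\paragraph{One boson}
We need four facts about symmetric traceless tensors $B^{\alpha\mu}$ on $\HH$.
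We abbreviate $B^\alpha=B^{\alpha\mu}du_\mu$. All the constructions are linear
and depend smoothly on parameters.

(i) \emph{One-forms $Y^\alpha$ can be written as $B^\alpha$ if and only if
$du_\alpha\wedge Y^\alpha=0$, and $B$ is then unique.} Indeed, the coefficients
in $Y^\alpha=Y^{\alpha\mu}du_\mu$ are defined up to a term $z^\alpha u^\mu$.
The condition says that their part orthogonal to $u$ in both indices is
symmetric. The components of $z$ orthogonal to $u$ are fixed by the symmetry of
the mixed part, and the last one by the trace.

(ii) For a pair $c=(\psi,\phi)$ of functions on $\HH$, define a vector $F$ by
$F\cdot du=d\psi$ and $F\cdot u=\phi$. Since $du_\alpha\wedge dF^\alpha=0$,
fact (i) defines a tensor $\DD c$ through $(\DD c)^\alpha=dF^\alpha$. The
operator $\DD$ is of second order in $\psi$ and of first order in $\phi$.
\emph{Every $B$ with $dB^\alpha=0$ is of the form $\DD c$}: one has
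$B^\alpha=dF^\alpha$, and $F\cdot du$ is closed by (i).

Let $c$ be the Cauchy data $(\Psi,u\cdot\partial\Psi)$ on $\HH$ of a function
$\Psi(x)$ on Minkowski space. Then $F=\partial\Psi$, and so $\DD
c=\partial\partial\Psi$ at all points where $\Box\Psi=0$. In particular, $\DD$
annihilates the data of affine functions. We shall also use the tangent affine
function
\begin{equation}
 \mathcal T[c]=\psi+F\cdot(x-u),\qquad
 d\,\mathcal T[c]=(x-u)_\alpha(\DD c)^\alpha ,
 \label{eq:tangent}
\end{equation}
where $d$ acts on $u$ at fixed $x$.

(iii) \emph{If $B$ is given only on a curve of constant $\mathbf u_\rT$, there
is a pair $c$ with $\DD c=B$ on that curve.} Integrate $dF^\alpha=B^\alpha$ and
$d\psi=F\cdot du$ along the curve, starting from zero at $y=0$. Let $z$ be the
point of the curve which has the same rapidity as $x$, and put
\[
 \Psi(x)=\psi(z)+F(z)\cdot(x-z)
 +\tfrac12B^{\alpha\mu}(z)\,(x-z)_\alpha(x-z)_\mu .
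\]
The derivative of this expression with respect to $z$ along the curve is
quadratic in $x-z$. Hence $\partial\partial\Psi=B$ on the curve, and the Cauchy
data of $\Psi$ have the required property.

(iv) \emph{Closed two-forms $Z^\alpha$ with $du_\alpha\wedge Z^\alpha=0$ can be
written as $dB^\alpha$. If their coefficients vanish to order $m\geq0$ on a
curve of constant $\mathbf u_\rT$, then $B$ can be taken to vanish there to
order $m+1$.} Let $I$ be the integral operator of the Poincar\'e lemma for the
radial contraction onto the curve at fixed $y$. It inverts $d$ on closed
two-forms and raises the order of vanishing by one. Put $Y^\alpha=IZ^\alpha$.
The two-form $du_\alpha\wedge Y^\alpha$ is closed, and we write
$I(du_\alpha\wedge Y^\alpha)=V\cdot du$ with $V\cdot u=0$. The vector $V$
vanishes to order $m+2$, and $du_\alpha\wedge(Y^\alpha+dV^\alpha)=0$. By (i),
$Y^\alpha+dV^\alpha$ is the required $B^\alpha$.

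\paragraph{Two bosons}
Assume (b). At fixed $u_2$, the surface $S$ is a curve of constant $\mathbf
u_{1\rT}$. By (iii) there are pairs $c^{\beta\nu}(u_1,u_2)$ on $\HH\times\HH$,
symmetric and traceless in $\beta\nu$, with $\DD_1c=O$ on $S$. Here and below,
the subscript of $\DD$ or $d$ gives the variable on which it acts. Define
\begin{equation}
 Z^\beta=d_2\big(c^{\beta\nu}du_{2\nu}\big).
\end{equation}
It obeys $d_2Z^\beta=0$ and $du_{2\beta}\wedge Z^\beta=0$. Our aim is to remove
$Z$ without changing $\DD_1c$ on $S$.

Let $\mathcal T$ act on the first boson. By Eq.~\eqref{eq:tangent}, we have on
$S$
\begin{equation}
 d\big(\mathcal T[c^{\beta\nu}]\,du_{2\nu}\big)
 =(x-u_1)_\alpha\Omega^{\alpha\beta}+\mathcal T[Z^\beta].
\end{equation}
The first term on the right is closed, because $d\Omega=0$ and
$du_{1\alpha}\wedge\Omega^{\alpha\beta}=0$. Thus $\mathcal T[Z^\beta]$ is
closed on $S$. In the coordinates $(y_1,u_2)$ it contains no $dy_1$, so it does
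not depend on $y_1$. It is therefore a closed two-form $A^\beta(x)$ on the
second mass shell, affine in $x$, with $du_{2\beta}\wedge A^\beta=0$.

We split $Z=Z'+Z''$, where $Z'$ consists of the Cauchy data of $A(x)$ at
$x=u_1$. Applying (iv) with $m=0$ to the five coefficients of $A$ gives
$Z'^\beta=d_2(c'^{\beta\nu}du_{2\nu})$. Here $c'$ are the data of an affine
function, so $\DD_1c'=0$.

The remainder has $\mathcal T[Z'']=0$ on $S$. Derivatives in $\mathbf
u_{1\rT}$ are transversal to $S$, so the $\psi$ and $\phi$ components of $Z''$
vanish on $S$ to orders two and one. Applying (iv) at fixed $u_1$, with the
curve $\mathbf u_{2\rT}=\mathbf q-\mathbf u_{1\rT}$, gives
$Z''^\beta=d_2(c''^{\beta\nu}du_{2\nu})$. The components of $c''$ vanish on $S$
to orders three and two, so $\DD_1c''=0$ on $S$.

Fact (ii) now applies to $c-c'-c''$ in the second variable. We obtain four
functions $\mathcal C$ on $\HH\times\HH$ such that
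\begin{equation}
 \DD_1\DD_2\,\mathcal C=O\quad\text{on }S.
\end{equation}

\paragraph{Construction of the weight}
Choose a spacelike Cauchy surface which coincides with $\HH$ over a large ball
and is flat at large distances. Cut off $\mathcal C$ inside this ball and away
from the given compact region. Solving the wave equation successively in the
two variables gives a smooth function $\Psi(x_1,x_2)$ with
$\partial_1^\alpha\partial_1^\mu\partial_2^\beta\partial_2^\nu\Psi
=O^{\alpha\mu\beta\nu}$ in that region.

This solution has compactly supported data at $x_1^0=x_2^0=0$. Writing its
spatial Fourier integral in polar coordinates and performing the radial
integrals gives the plane-wave representation~\cite{John}
\begin{equation}
 \Psi=\int d^2\hat b_1\,d^2\hat b_2\;
 h(b_1\cdot x_1,\,b_2\cdot x_2;\,\hat b_1,\hat b_2),\qquad b_i=(1,\hat b_i),
\end{equation}
with a smooth real function $h(s_1,s_2;\hat b_1,\hat b_2)$. A lepton with
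laboratory direction $\hat b$ has $k=b/(b\cdot u)$ and $d^2n=(k^0)^2d^2\hat b$.
For the weight
\begin{equation}
 w=(4\pi)^2\,s_1^4s_2^4\;\partial_{s_1}^2\partial_{s_2}^2h\,
 \Big|_{s_i=1/k_i^0},
\end{equation}
the average of $w\,k_1^\alpha k_1^\mu k_2^\beta k_2^\nu$ over the decay
directions is therefore $O^{\alpha\mu\beta\nu}$. By Eqs.~\eqref{eq:visible}
and~\eqref{eq:pairing} this is statement (c), and Result~1 is proved.

\section{Polarised cross sections at the LHC}
\label{sec:states}

We now apply the criterion to the quantities reported by the experiments. One
geometric fact is used throughout. At each point of $S$, the components of
$du_1$ and of $du_2$ span two different three-dimensional spaces of one-forms,
$\Theta_1$ and $\Theta_2$. Their intersection is spanned by the components of
$d\mathbf u_{1\rT}=-d\mathbf u_{2\rT}$.

\subsection{The $\PW_\rL\PW_\rL$ final state}

\subsubsection{Classification of frames and weights}

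We include a function $g$ of the boson momenta, in order to cover differential
and fiducial cross sections.

\paragraph{Result 2}
{\itshape Let the axes $e_1,e_2$ and the function $g\neq0$ be smooth on a
connected open subset of $S$. The observable $g\,\Pi_\rL\otimes\Pi_\rL$ has
$d\Omega=0$ there if and only if
\begin{equation}
 e_i=\pm e(v_i)\quad\text{with constant }v_1,v_2,\qquad
 g=\frac{\rm const}{\Delta_1\Delta_2}.
 \label{eq:LL}
\end{equation}
For $g\,\Pi_\rL\otimes\one$ the same holds with all reference to the second
boson omitted, and for $g\,\one\otimes\one$ the condition is that $g$ be
constant. In particular, $\sigma_{\rL\rL}$ is not measurable for any choice of
axes.}

\paragraph{Separation of the two bosons}
By Eq.~\eqref{eq:oneforms}, the condition $d\Omega=0$ reads
\begin{equation}
 (d\ln|g|\wedge\theta_1^\alpha+d\theta_1^\alpha)\wedge\theta_2^\beta
 =\theta_1^\alpha\wedge d\theta_2^\beta .
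 \label{eq:sep}
\end{equation}
The vector $\theta_i$ is a reflection of $du_i$, so its components span
$\Theta_i$. Their only linear relation is $u_i\cdot\theta_i=0$, and also
$u_i\cdot d\theta_i=-du_{i\alpha}\wedge\theta_i^\alpha=0$.
Equation~\eqref{eq:sep} thus has the form $A(\theta)\wedge\theta'=\theta\wedge
A'(\theta')$ for all $\theta\in\Theta_1$ and $\theta'\in\Theta_2$, where $A$
and $A'$ are linear maps into two-forms.

It follows that $\theta\wedge A(\theta)\wedge\theta'=0$ for all $\theta'$, so
$\theta\wedge A(\theta)$ is a multiple of the volume form of $\Theta_2$. Its
product with $\theta$ also vanishes. Hence $\theta\wedge A(\theta)=0$ for
$\theta\notin\Theta_2$, and by continuity for all $\theta\in\Theta_1$.

On a basis of $\Theta_1$ we can therefore write
$A(\theta^a)=\lambda_a\wedge\theta^a$. Using $\theta^a+\theta^b$ gives
$(\lambda_a-\lambda_b)\wedge\theta^a\wedge\theta^b=0$. After completing the
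basis by a fourth form, the $c$-th component of $\lambda_a$ is thus the same
for all $a\ne c$. These common values define a single one-form $\lambda$ with
$A(\theta)=\lambda\wedge\theta$. Then $A'(\theta')+\lambda\wedge\theta'$ is a
two-form divisible by three independent one-forms, and so it vanishes. We
conclude that Eq.~\eqref{eq:sep} is equivalent to
\begin{equation}
 d\theta_i^\alpha=\Lambda_i\wedge\theta_i^\alpha,\qquad
 d\ln|g|=-\Lambda_1-\Lambda_2
 \label{eq:sep2}
\end{equation}
for some one-forms $\Lambda_i$. For an unpolarised boson, $\theta$ is replaced
by $du$ and $\Lambda=0$.

\paragraph{Determination of the axes}
We drop the boson label and complete $e$ to an orthonormal triad with two
vectors $\varepsilon_A$, $A=1,2$. Write
\[
 du=\vartheta\,e+\vartheta^A\varepsilon_A,\qquad
 de=\vartheta\,u+\Gamma^A\varepsilon_A,\qquad\text{so that}\quad
 d\vartheta=\Gamma^A\wedge\vartheta^A .
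\]
The $\Gamma^A$ are at this stage arbitrary one-forms on $S$. The components of
$d\theta=\Lambda\wedge\theta$ are
\begin{equation}
 -2\,\Gamma^A\wedge\vartheta=\Lambda\wedge\vartheta^A,\qquad
 2\,\Gamma^A\wedge\vartheta^A=\Lambda\wedge\vartheta .
\end{equation}
Multiplying the first equation by $\vartheta$, for both values of $A$, shows
that $\Lambda=2t\vartheta$ for some function $t$. It then gives
$\Gamma^A=t\vartheta^A+m^A\vartheta$, and the second equation gives $m^A=0$.
Hence
\begin{equation}
 de=t\,du+\vartheta\,(u-te),\qquad d\vartheta=0 .
 \label{eq:de}
\end{equation}
The exterior derivative of this relation is
$[dt-(1-t^2)\vartheta]\wedge\vartheta^A\varepsilon_A=0$, so that
$dt=(1-t^2)\vartheta$.

The vector $N=tu-e$ now obeys $dN=-t\vartheta N$. It is therefore a multiple of
a constant vector $v$. Since $(N\cdot u)^2-N^2=1$, we have $N=\pm
v/\sqrt\Delta$. This gives $e=\pm e(v)$ and $\Lambda=d\ln\Delta$, and
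Eq.~\eqref{eq:LL} follows from Eq.~\eqref{eq:sep2}. Conversely, the
axis~\eqref{eq:axis} with constant $v$ satisfies Eq.~\eqref{eq:de} with
$t=v\cdot u/\sqrt\Delta$ and $2t\vartheta=d\ln\Delta$.

\paragraph{Consequences}
For $g=1$, the product $\Delta_1\Delta_2$ would have to be constant on an open
set. Independence of $y_1$ and $y_2$ forces both $v_i$ to be purely transverse.
The product is then a polynomial of degree four in $\mathbf u_{1\rT}$, which is
not constant. Hence $d\Omega\neq0$ on a dense set, which completes the proof of
Result~2. By Result~1, the ambiguity in $\sigma_{\rL\rL}$ affects every state
which is positive definite somewhere.

In the diboson and partonic frames, $e_1$ varies with $y_2$ at fixed $u_1$
whenever $\mathbf u_{1\rT}\ne0$. It does not come from a constant reference
vector, so no function $g$ is admissible. This includes the fiducial
$\PW_\rL\PW_\rL$ cross section, for which $g$ is the lepton acceptance of a
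longitudinal pair.

\subsubsection{Size of the ambiguity}

Result~2 would have little practical weight if the ambiguity were always small.
An explicit example shows that it is not.

\paragraph{Result 3}
{\itshape For $\mathbf q=0$ there are two states, supported in
$3M<p_{\rT,\PW}<12M$ and $|y_{1,2}|<1$, which have identical visible
distributions and whose fractions $f_{\rL\rL}$ differ by more than $0.3$ in
each standard frame.}

\medskip
Any analysis is thus biased by more than $0.15$ on one of the two states,
whatever its cuts and luminosity. The transverse momenta lie between about
$240$ and $965$~GeV.

\paragraph{The invisible change}
We parametrise
\[
 u_1=(\cosh r\cosh y_1,\ \sinh r\cos\varphi,\ \sinh r\sin\varphi,\
 \cosh r\sinh y_1),
\]
and $u_2$ in the same way with $\varphi+\pi$ and $y_2$. We take
$d\mu=dr\,d\varphi\,dy_1\,dy_2$ and define
\begin{gather*}
 X=\sinh r\,d\varphi,\qquad Y=\cosh r\,dy_1,\qquad Y'=\cosh r\,dy_2,\\
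 C=\coth r,\qquad T=\tanh r,\qquad G=C+2T .
\end{gather*}
Let $(\xi,\eta,\zeta)$ be the components of $n_1$ along the unit vectors in the
directions $(\varphi,y_1,r)$. They are linear functions of $k_1$. Primes denote
the same quantities for the second boson. Differentiating at fixed $k_1$, and
then setting $k_1\cdot u_1=1$, gives
\begin{equation}
 \begin{gathered}
 -k_1\cdot du_1=\zeta\,dr+\xi X+\eta Y,\qquad
 d\xi=-(1+C\zeta)X,\qquad d\eta=-(1+T\zeta)Y,\\
 dX=C\,dr\wedge X,\qquad dY=T\,dr\wedge Y .
 \end{gathered}
\end{equation}
The primed relations are the same, with $X'=X$. In Eq.~\eqref{eq:null} we
choose
\begin{equation}
 \omega=\frac{\chi(r,y_1,y_2)}{\sinh r\cosh^2r}\,
 \big(\eta\eta'X-\xi\eta'Y-\eta\xi'Y'\big).
\end{equation}
Expanding the exterior products yields
\begin{equation}
 \PP_{\delta\rho}=\chi\,\PP_0+\partial_r\chi\;\PP_r
 +\frac{\partial_{y_1}\chi\;\PP_y+\partial_{y_2}\chi\;\PP_y'}{\cosh r},
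 \label{eq:example}
\end{equation}
where
\begin{align}
 \PP_0={}&-2T\eta^2\eta'^2-(C+T)(\xi^2\eta'^2+\eta^2\xi'^2)
   -2T\xi\zeta\xi'\zeta'\nonumber\\
  &+\Big\{[2\zeta+(C+T)\zeta^2]\,\eta'^2+(\zeta+T\zeta^2)\,\xi'^2
   -\xi\zeta\xi'+(1\leftrightarrow2)\Big\},\\
 \PP_r={}&\eta^2\eta'^2+\xi^2\eta'^2+\eta^2\xi'^2,\\
 \PP_y={}&\xi\eta\xi'\zeta'-\eta\zeta(\xi'^2+\eta'^2),
\end{align}
and $\PP_y'$ follows from $\PP_y$ by exchanging the bosons.

We take $\chi$ to be a product of three smooth plateau functions, which
approach from inside the indicator function of $3<\sinh r<12$, $|y_i|<1$. Each
plateau has total variation $2$. The integrals below are given in this limit,
and are divided by the volume $8\pi$ of the variables $\varphi,y_1,y_2$. On
this range $G\le3$ and $C^2\le10/9$, and
\begin{equation}
 \int dr<1.37,\qquad \int\frac{dr}{\cosh r}<\frac14,\qquad
 \int\frac{dr}{\cosh^2r}<0.048,\qquad \int G\,dr=\ln58 .
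\end{equation}

\paragraph{Trace norm}
In the basis of linear polarisations of one boson, the terms of a decay
distribution correspond to the following terms of $3\rho$:
\begin{equation}
 n_an_b\ \to\ \delta_{ab}\one-|a\rangle\langle b|-|b\rangle\langle a|,
 \qquad n_a\ \to\ J_a .
 \label{eq:rule}
\end{equation}
We split each spin space into $|r\rangle$ and its complement $\perp$. Let
$\Sigma=|\varphi\rangle\langle\varphi|-|y\rangle\langle y|$ and
$K=|\varphi\rangle\langle r|+|r\rangle\langle\varphi|$. On $\perp$, the
operators $\Sigma$ and $J_r$ are two different Pauli matrices. The contribution
of $\PP_0$ to $9\delta\rho$ has the diagonal blocks
\begin{align*}
 rr:&\quad -4G,\\
 {\perp}r\ \text{and}\ r{\perp}:&\quad G(\one-\Sigma)+3J_r,\\
 {\perp}{\perp}:&\quad 2C\,\Sigma\otimes\Sigma+(C+J_r)\otimes\Sigma
   +\Sigma\otimes(C+J_r).
\end{align*}
The remainder is $K\otimes J_\varphi+J_\varphi\otimes K-2T\,K\otimes K$. It
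connects $rr$ with ${\perp}{\perp}$, and ${\perp}r$ with $r{\perp}$. Each of
its four blocks has squared Hilbert--Schmidt norm $2+4T^2\le6$.

The $rr$ entry, together with its coupling to ${\perp}{\perp}$, is a matrix of
rank two with trace norm at most $\sqrt{16G^2+24}\le\sqrt{168}$. For the two
remaining $4\times4$ matrices we use $\|\cdot\|_1\le2\|\cdot\|_2$. This gives
at most $2\sqrt{24C^2+8}$ for ${\perp}{\perp}$, and at most $2\sqrt{8G^2+48}$
for the mixed sector. The sum of the three is below $12.97+11.78+21.91<47$.

In the same way, $\PP_r$ gives the blocks $3$, $\Sigma$, $\Sigma$ and
$-\Sigma\otimes\Sigma$, with trace norm $11$. Each of the two terms of $\PP_y$
gives trace norm $4$. Therefore
\begin{equation}
 9\int d\mu\,\|\delta\rho\|_1<47\times1.37+2\times11+\frac{16}{4}<91 .
 \label{eq:norm}
\end{equation}

\paragraph{Longitudinal component}
At $\mathbf q=0$, the reference vector of each standard frame has no transverse
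part. Let $y_*$ be its rapidity. The axis of the first boson lies in the
$(r,y)$ plane, at an angle $\delta$ to the $r$ direction given by
$\tan\delta=\tanh(y_1-y_*)/\sinh r$. With $\epsilon=1/\cosh^2r$ we thus have
\[
 c\equiv\cos2\delta\ge1-2\epsilon,\qquad |\sin2\delta|\le2\sqrt\epsilon .
\]
By Eq.~\eqref{eq:rule}, the longitudinal matrix element is obtained through
$\xi^2\to1$, $\eta^2\to c$, $\zeta^2\to-c$ and $\eta\zeta\to-\sin2\delta$. The
other monomials give zero. Hence
\begin{equation}
 \PP_0\to-G(2cc'+c+c'),\qquad \PP_r\to cc'+c+c',\qquad
 \PP_y\to(1+c')\sin2\delta .
\end{equation}
The first expression is at most $-4G+36\epsilon$. The second lies between
$3-8\epsilon$ and $3$. It enters as its value at the lower edge minus its value
at the upper edge, where $\epsilon=1/145$. The third, divided by $\cosh r$, is
at most $4\epsilon$ in modulus. Adding the terms of Eq.~\eqref{eq:example},
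\begin{equation}
 -9\,\delta\sigma_{\rL\rL}>4\ln58-44\times0.048-\frac8{145}>14 .
 \label{eq:LLshift}
\end{equation}
The strict inequalities~\eqref{eq:norm} and~\eqref{eq:LLshift} also hold for a
smooth $\chi$ close enough to the limit.

\paragraph{The two states}
Let $0\le\tilde\chi\le1$ be smooth, supported in the same region, and equal to
$1$ on the support of $\chi$. For $t>0$, the matrices
\begin{equation}
 \rho_\pm=\tfrac12\Big(\tilde\chi\sqrt{\delta\rho^2+t^2}\pm\delta\rho\Big)
\end{equation}
are states which differ by $\delta\rho$. They have the same visible
distribution and hence the same total cross section. As $t\to0$ the latter
tends to $\frac12\int d\mu\,\|\delta\rho\|_1$. For small $t$ the fractions
therefore differ by more than $28/91>0.3$, which proves Result~3.

Since Eq.~\eqref{eq:null} depends continuously on the surface $S$, the
conclusion persists for sufficiently small non-zero $\mathbf q$. For
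arbitrarily wide ranges of $r$, beyond the reach of the LHC, the same lower
bound tends to $24/47>1/2$.

\subsection{The $\PW_\rT\PW_\rT$ and $\PW_\rL\PW_X$ final states}

The total cross section is measurable, so $\sigma_{\rL X}$ is measurable
exactly when $\sigma_{\rT\rT}$ is. Here the answer depends on the frame.

\subsubsection{Classification of frames}

\paragraph{Result 4}
{\itshape For smooth axes, $g\,\Pi_\rT\otimes\Pi_\rT$ is measurable for every
smooth $g$ if and only if, at each point of $S$, the two axes are obtained up
to signs from one common reference vector with $v^0=v^z=0$. In this case the
four observables $g\,\Pi_{\lambda_1}\otimes\Pi_{\lambda_2}$ with
$\lambda_i=\pm$ are also measurable. In the standard frames,
$g\,\Pi_\rT\otimes\Pi_\rT$ is not measurable for any smooth $g\not\equiv0$.}

\paragraph{Transverse reference vectors}
By Eq.~\eqref{eq:oneforms},
\begin{equation}
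 \Omega^{\alpha\beta}=\tfrac49\,g\,e_1^\alpha e_2^\beta\;
 \vartheta_1\wedge\vartheta_2 .
 \label{eq:TT}
\end{equation}
These forms are closed for all $g$ if and only if
$\vartheta_1\wedge\vartheta_2=0$. The forms $\vartheta_i\in\Theta_i$ are
non-zero, so this means that both are proportional to one element of
$\Theta_1\cap\Theta_2$. Such an element is $v\cdot du_1=-v\cdot du_2$ with $v$
transverse, which gives $e_i=\pm e(v)$. The two-forms of
$\Pi_{\lambda_1}\otimes\Pi_{\lambda_2}$ contain the same factor
$\vartheta_1\wedge\vartheta_2$, and vanish as well. Result~1 then gives the
first two statements.

\paragraph{Standard frames}
If $\vartheta_1\wedge\vartheta_2=0$, the $dy_1$ component of $\vartheta_1$
vanishes. In the standard frames this component is proportional to
$\partial_{y_1}(\bar v\cdot u_1)$, where $\bar v$ is $(1,\mathbf 0)$, $u_2$ or
$u_2+j$. These vectors are timelike and independent of $y_1$, so it vanishes at
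one value of $y_1$ only. We can thus choose a point with $g\ne0$,
$\vartheta_1\wedge\vartheta_2\neq0$ and $u_1\ne u_2$, at which the axes are
smooth.

Suppose that $d\Omega=0$ there. Since $e_i\cdot de_i=0$, Eq.~\eqref{eq:TT}
requires $de_i\wedge\vartheta_1\wedge\vartheta_2=0$ for both bosons. Take a
non-zero tangent vector $(\delta u_1,\delta u_2)$ on which $\vartheta_1$ and
$\vartheta_2$ vanish. Along it, $\delta e_1=\delta e_2=0$. Let $\pi_i$ project
onto the plane orthogonal to $u_i$ and $e_i$, which contains $\delta u_i$.
Varying $v=(v\cdot u_i)u_i-\sqrt{\Delta_i}\,e_i$ gives
\begin{equation}
 \pi_i\,\delta v=(v\cdot u_i)\,\delta u_i .
\end{equation}
In the laboratory frame $\delta v=0$, so both $\delta u_i$ vanish. In the other
two frames $\delta v=\delta u_1+\delta u_2$, and hence
\[
 (v\cdot u_1-1)\,\delta u_1=\pi_1\delta u_2,\qquad
 (v\cdot u_2-1)\,\delta u_2=\pi_2\delta u_1 .
\]
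Here $v\cdot u_i-1\geq u_1\cdot u_2>1$, while the $\pi_i$ are orthogonal
projections within the Euclidean space orthogonal to $v$. Again both $\delta
u_i$ must vanish. This contradiction completes the proof of Result~4.

\subsubsection{Experimental approaches}

For a constant reference vector the measurement can be written down explicitly.
Let $\kappa$ be a unit vector transverse to the beam, which may be chosen using
the jets. We denote the components along $\kappa$ by $x_i=-\kappa\cdot u_i$ and
$a_i=-\kappa\cdot k_i$. The axes for $v=-\kappa$ are
\begin{equation}
 e_i=\frac{\kappa+x_iu_i}{\gamma_i},\qquad\gamma_i=\sqrt{1+x_i^2}.
 \label{eq:kappa}
\end{equation}
The cosine of the angle between $e_i$ and the laboratory helicity axis is
$x_iu_i^0/(\gamma_i|\mathbf u_i|)$, so its sine is at most $1/\gamma_i$. For
bosons with a large momentum along $\kappa$, this definition of the
longitudinal and transverse states therefore approaches the usual one.

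From the visible momenta we form
\begin{equation}
 \hat x_i=\frac12\Big(a_i-\frac1{a_i}\Big),\qquad
 \hat\gamma_i=\frac12\Big(a_i+\frac1{a_i}\Big),\qquad
 \tau=q_\kappa-\hat x_1-\hat x_2 ,
\end{equation}
where $q_\kappa=x_1+x_2$ is the component of $\mathbf q$ along $\kappa$. For
equal signs of the $a_i$, the locus $\tau=0$ is an endpoint of a
one-dimensional projection~\cite{Konar} of $M_{\rT2}$~\cite{Lester}. It is
known that invisible momenta can be reconstructed at such endpoints and used
for spin studies~\cite{Cho}, and that kinematic singularities also occur in the
interior of phase space~\cite{Kim}. The following formulae relate this locus
exactly to the cross sections
$d\sigma_{\lambda_1\lambda_2}=\rho_{\lambda_1\lambda_2}\,d\mu$, where
$\rho_{\lambda_1\lambda_2}=\Tr(\rho\;\Pi_{\lambda_1}\otimes\Pi_{\lambda_2})$.

\paragraph{Result 5}
{\itshape Let $h$ be smooth, with compact support in the region $a_1a_2\ne0$.

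(a) If $h=h(a_1,a_2)$, the bounded weight
\begin{equation}
 w=\frac2{27}\,\frac{\partial^3}{\partial a_1^3}
 \frac{\partial^3}{\partial a_2^3}
 \left[\frac{a_1^3a_2^3\;\tau^4\,h}{(1+a_1^2)(1+a_2^2)}\right]
 \label{eq:weight}
\end{equation}
satisfies, for every state,
\begin{equation}
 \sigma_\rho[w]=\sum_{\lambda_1,\lambda_2=\pm}
 \int d\sigma_{\lambda_1\lambda_2}\;
 h(x_1+\lambda_1\gamma_1,\;x_2+\lambda_2\gamma_2).
 \label{eq:sumrule}
\end{equation}

(b) If $h=h(k_1,k_2)$, let $\mathcal N(\tau)$ be the distribution of $\tau$
with events weighted by $4\hat\gamma_1^2\hat\gamma_2^2\,h/(9a_1a_2)$. For every
state, its slope jumps at zero by
\begin{equation}
 \mathcal N'(0^+)-\mathcal N'(0^-)=\sum_{\lambda_1,\lambda_2=\pm}
 \int d\sigma_{\lambda_1\lambda_2}\;
 h(u_1+\lambda_1e_1,\;u_2+\lambda_2e_2).
 \label{eq:kink}
\end{equation}}

\paragraph{Derivation}
Fix a point of $S$. By Eq.~\eqref{eq:kappa},
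$a_i=x_i+\gamma_i\cos\theta^*_i$, where $\theta^*_i$ is the decay angle with
respect to $e_i$. The pair $(a_1,a_2)$ thus fills a rectangle, and does not
depend on the decay azimuths. After these are integrated, its density $p$ is a
polynomial of degree two in each variable. At the corner
$a_i=x_i+\lambda_i\gamma_i$ one has
\begin{equation}
 \hat x_i=x_i,\qquad \hat\gamma_i=\lambda_i\gamma_i,\qquad \tau=0,\qquad
 p=\frac{9\rho_{\lambda_1\lambda_2}}{4\gamma_1\gamma_2}.
 \label{eq:corner}
\end{equation}
We also note that $d\hat x_i/da_i=\hat\gamma_i/a_i$.

For (a), write $w=\partial_{a_1}^3\partial_{a_2}^3(\tau^4f)$ with
$f=a_1^2a_2^2h/(54\hat\gamma_1\hat\gamma_2)$. Integrate $wp$ by parts three
times in each variable. Only corner terms remain, and they contain at most two
derivatives of $\tau^4f$ in each variable. As $\tau=0$ at the corners, all four
derivatives must be present and act on $\tau^4$. Each corner contributes
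\[
 \lambda_1\lambda_2\cdot24\,
 \frac{\hat\gamma_1^2\hat\gamma_2^2}{a_1^2a_2^2}\;f\,p
 =h\,\rho_{\lambda_1\lambda_2},
\]
and integration over $S$ gives Eq.~\eqref{eq:sumrule}.

For (b), divide the rectangle into the four parts $\lambda_ia_i>0$. In each
part use the variables $s_i=\lambda_i(x_i-\hat x_i)\ge0$, so that
$\tau=\lambda_1s_1+\lambda_2s_2$. The weighted density $F(s_1,s_2)$ has compact
support. It is smooth up to the boundary, since the azimuthal average of a
smooth function on the sphere is smooth in $\cos\theta^*$. From
Eq.~\eqref{eq:corner} and the Jacobian,
$F(0,0)=\lambda_1\lambda_2\,h\,\rho_{\lambda_1\lambda_2}$.

For equal signs, the density of $\tau$ is $|\tau|F(0,0)+\mathcal O(\tau^2)$ on
one side of zero and vanishes on the other. Its slope jumps by $F(0,0)$. For
$(\lambda_1,\lambda_2)=(+,-)$, the density is $\int_0^\infty F(s+\tau,s)\,ds$
for $\tau>0$ and $\int_0^\infty F(s,s-\tau)\,ds$ for $\tau<0$. Its slope jumps
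by $\int_0^\infty\frac{d}{ds}F(s,s)\,ds=-F(0,0)$, and the same holds for
$(-,+)$. Each part thus contributes $h\,\rho_{\lambda_1\lambda_2}$. The
derivatives involved are uniformly bounded on the support of $\rho$, so we may
integrate over $S$ to obtain Eq.~\eqref{eq:kink}.

\paragraph{Cuts and resolution}
In Eq.~\eqref{eq:sumrule}, choosing $h=1$ at the corners of all kinematically
allowed rectangles gives $\sigma_{\rT\rT}$, and hence $\sigma_{\rL X}$.
Choosing $h$ to vanish for $M|a_i|/2<p_{\rT,\rm cut}$ gives a weight which is
unaffected by a lepton transverse-momentum cut. The weight is also a polynomial
of degree four in the recoil. An independent Gaussian error of variance $s^2$
on $q_\kappa$ is therefore corrected exactly by the replacement
$\tau^4\to\tau^4-6s^2\tau^2+3s^4$.

In Eq.~\eqref{eq:kink}, $h$ can be supported inside any fiducial region. The
map $u\mapsto k=u+\lambda e$ is inverted by $u=(\hat\gamma k-\kappa)/a$, and
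$\lambda$ is the sign of $a$. By varying $h$, one thus obtains each of the four
fully differential cross sections wherever the two leptons
$k_i=u_i+\lambda_ie_i$ lie inside the cuts. No interference term appears, and
no extrapolation in the decay angles is needed.

The results for the different frames are collected in Table~\ref{tab:summary}.

\begin{table}[htb]
\caption{Polarised cross sections which are (\checkmark) or are not (X)
determined by the visible distribution. The last column refers to
Eq.~\eqref{eq:kappa}. In the laboratory frame, Result~2 excludes all weights
except the singular one shown.}
\label{tab:summary}
\centering
\small
\begin{tabular}{@{}lcccc@{}}
\toprule
Quantity & Laboratory & Diboson & Partonic & Transverse vector\\
\midrule
$\sigma_{\rL\rL}$ & X & X & X & X\\
$\int g\,d\sigma_{\rL\rL}$ &
 at most $g\propto|\mathbf u_1|^{-2}|\mathbf u_2|^{-2}$ & X & X &
 only $g\propto\gamma_1^{-2}\gamma_2^{-2}$\\
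$\sigma_{\rL X}$ & X & X & X & \checkmark\\
$\int g\,d\sigma_{\rT\rT}$ & X & X & X & \checkmark\ (all $g$)\\
\bottomrule
\end{tabular}
\end{table}

\section{Limitations and prospects}
\label{sec:prospects}

The results are exact for on-shell bosons with leading-order decays.
Corrections to the production, of QCD, electroweak or new-physics origin, only
change $\rho$, as long as the recoil is observed. Finite-width effects,
non-resonant diagrams, photon radiation in the decays and backgrounds are not
included. Together with the detector resolution, the first of these would
smooth the kink in Eq.~\eqref{eq:kink}.

The negative results concern the class of all positive density matrices. We do
not claim that the two states of Result~3 arise from a Lagrangian, or that an
ambiguity of that size exists around the SM prediction. Template fits remain
valid tests of the models which they assume. Results~2 and~3 show that some
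assumption of this kind cannot be avoided in a general measurement of
$f_{\rL\rL}$, even at the High-Luminosity LHC.

We have not evaluated the statistical precision of the weights. The
weight~\eqref{eq:weight} takes both signs and can be large. In particular, the
inclusive $\sigma_{\rL X}$ requires the full lepton phase space, including
leptons with a small momentum along $\kappa$. A simulation will be needed to
choose $h$ and to assess the reach of the method.

\section{Conclusion}
\label{sec:conclusion}

We have characterised the spin observables of a leptonically decaying W pair
which a hadron collider can determine without a production model. They are
those for which the two-forms~\eqref{eq:Omega} are closed, and each of them has
an unbiased event weight.

The doubly longitudinal cross section is not among them, whichever axes are
used, and the ambiguity in its fraction can exceed $0.3$. The cross section for
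at least one longitudinal boson is not among them in the standard frames
either. With a common transverse reference vector it is, and this is the only
definition of polarisation for which the fully differential doubly transverse
cross section is measurable. It would therefore be useful to provide polarised
VBS predictions for these axes as well.

\end{document}
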